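\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\n}{\mathfrak n}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\newcommand{\cV}{\mathcal V}
\newcommand{\bG}{\mathbf G}
\newcommand{\be}{\mathbf e}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Invariants of jets]{Cohen-Macaulayness of the rings of $SL_n$-invariants of jets of vectors and covectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be an algebraically closed field of any characteristic, $A=K[t]/(t^s)$, and $X$ the affine space over $K$ of $m$ vectors and $q$ covectors of $A^n$. We prove that $K[X]^{SL_n(A)}$ is a finitely generated Cohen-Macaulay ring, in fact Gorenstein, for all $n,m,q,s$. For $s=1$ the Cohen-Macaulayness is a theorem of Lakshmibai and Shukla. We show that the ring is a flat degeneration of the $s$-th tensor power of theirs, and we give generators. If $n\ge3$, $s\ge18$ and $m\ge 3s+n-3$, the ring is not Frobenius split in positive characteristic, does not have rational singularities in characteristic zero, and has no straightening law.
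\end{abstract}

\maketitle

\section*{Introduction}

De Concini and Procesi \cite{DP} found generators, in every characteristic, for the ring $M$ of $SL_n(K)$-invariants of $m$ vectors and $q$ covectors. For $m,q>n$, Lakshmibai and Shukla \cite{LS} constructed a standard monomial basis for $M$ and used it to prove that $M$ is Cohen-Macaulay. In positive characteristic $M$ is even strongly $F$-regular, by a theorem of Hashimoto \cite{Ha}.

Our goal is to extend the Cohen-Macaulayness to jets of every order. Let $K$ be algebraically closed, and put
\[
A=K[t]/(t^s),\qquad G=SL_n(A),\qquad X=M_{m,n}(A)\times M_{n,q}(A).
\]
We regard $G$ and $X$ as varieties over $K$. For $s=1$ we have $K[X]^G=M$. For $n,s>1$ the group $G$ is not reductive.

Linshaw, Schwarz and Song \cite{LSS} determined $K[X]^G$ over $\mathbb C$ when $M$ is a complete intersection. They also observed that for $n=3$, $m=6$, $s=2$ there is an invariant which does not come from jets of classical invariants. Linshaw and Song \cite{LiS} extended the generators, relations and basis of \cite{LS} to arcs, that is, to $K[[t]]$ in place of $A$. Their rings are in general not Noetherian, and the example just mentioned shows that finite jets require new generators.

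We prove the following, for all $n,s\ge1$ and $m,q\ge0$, in every characteristic (Theorem \ref{main}).
\begin{itemize}
\item \textbf{Cohen-Macaulayness.} $K[X]^G$ is a finitely generated Gorenstein unique factorization domain.
\item \textbf{Flat degeneration.} $K[X]^G$ is the special fiber of a flat family with general fiber $M^{\otimes s}$. Its Hilbert series is the $s$-th power of that of $M$.
\item \textbf{Generators.} $K[X]^G$ is generated by the contractions and by explicit determinants of degrees $n,2n,\dots,sn$.
\end{itemize}

One would next hope that the straightening law and the $F$-regularity extend as well. We show that they do not (Theorem \ref{neg}).
\begin{itemize}
\item If $n\ge3$, $s\ge18$ and $m\ge 3s+n-3$, then $K[X]^G$ is not Frobenius split in positive characteristic, and does not have rational singularities in characteristic zero. No homogeneous presentation of it has a squarefree initial ideal.
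\end{itemize}
In particular, in characteristic zero this ring is not the ring of invariants of any representation of a reductive group. We do not claim that the bound $18$ is optimal, and we do not obtain an explicit list of relations for $s>1$.

Since the ring itself need not be Frobenius split, we apply splitting methods to an auxiliary algebra. The steps are as follows.
\begin{itemize}
\item We introduce an algebra $\Gamma$, graded by the dominant weights of $GL_s$, and find its generators and Hilbert function. This uses the complete intersection of Kraft and Procesi \cite{KP}, by the method of Donkin \cite{Do}.
\item We construct a Frobenius splitting of $\Gamma$, and deduce that certain ideals $\Gamma(D)$ are maximal Cohen-Macaulay modules.
\item We define a flat limit $S$ of $M^{\otimes s}$. We degenerate $S$ further to an algebra which is an iterated extension of the modules $\Gamma(D)$. Hence $S$ is Cohen-Macaulay.
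\item As in \cite{LS}, we identify $S$ with the full ring of invariants only at the end.
\end{itemize}

The splitting builds on the splitting by principal minors of Mehta and van der Kallen \cite{MK}. We verify it by leading terms, as in \cite{Kn}, with quadratic weights like those of \cite{SS}. The degeneration of $S$ is modeled on the filtration of Coulomb branches in \cite{BFN}, and its decomposition by descent sets on \cite{GS}.

For $m,q>n$, the subring generated by the contractions is the coordinate ring of the principal component of a jet scheme of a determinantal variety. For $n=1$, $s=2$, Jonov \cite{Jo} proved it Cohen-Macaulay, and Ghorpade, Jonov and Sethuraman \cite{GJS} found its Hilbert series and suggested a comparison with a tensor power. Xu and Zuo \cite{XZ} have recently studied Hilbert series of these jet schemes using invariant theory. This subring appears below as $\Gamma_0$, and we claim no novelty for it.

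In \S\ref{prelim} we fix notation and define the generators. The algebra $\Gamma$ is treated in \S\ref{gamma} and \S\ref{gammacm}, and the algebra $S$ in \S\ref{algS} and \S\ref{Scm}. The main theorem is proved in \S\ref{inv}, and the negative results in \S\ref{fail}.

\section{Preliminaries}\label{prelim}

\subsection{The action}
Let $W=A^n$, with standard basis $\be_1,\dots,\be_n$, and let $N=ns=\dim_KW$. The action on $X$ is $g\cdot(u,\xi)=(ug^{-1},g\xi)$. We write $R=K[X]$, and view $u,\xi$ as matrices of polynomials in $t$ of degree $<s$, whose coefficients are the variables of $R$. Hilbert functions always refer to the total degree in these variables.

The rows $u_i$ of $u$ lie in $W$. We identify the column $\xi_j$ of $\xi$ with the linear form sending $w\in W$ to the coefficient of $t^{s-1}$ in $w\xi_j$. Thus $X=W^{\oplus m}\oplus (W^*)^{\oplus q}$, and the group $GL(W)$ of $K$-linear automorphisms acts on $X$. The \emph{contractions} are the functions $\xi_j(t^eu_i)$, that is, the coefficients of the entries of $u\xi\in M_{m,q}(A)$.

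The classical ring decomposes as $M=\bigoplus_{j\in\ZZ}M_j$, where $F\in M_j$ if $F(ug,g^{-1}\xi)=(\det g)^jF(u,\xi)$ for all $g\in GL_n(K)$. For $\mu\in\ZZ^s$ put $M_\mu=M_{\mu_1}\otimes\dots\otimes M_{\mu_s}$. The Hilbert function of $M_j$ is independent of $K$. This follows from the basis of \cite{LS}; for small $m,q$, take the part of degree zero in the extra vectors and covectors.

\subsection{The functions $u(I;f)$ and $\xi(J;f)$}
Let $f$ be a monic polynomial of degree $k$ over a $K$-algebra $B$. Then $(B[t]/(f))^n$ has the $B$-basis $t^e\be_i$, $e<k$. For a list $I$ of $nk$ pairs $(i_\nu,e_\nu)$, with $1\le i_\nu\le m$ and $0\le e_\nu<s$, put
\[
u(I;f)=\det\big(t^{e_1}u_{i_1},\dots,t^{e_{nk}}u_{i_{nk}}\bmod f\big)\in B\otimes R .
\]
Define $\xi(J;f)$ in the same way from the columns of $\xi$.

For $1\le k\le s$, let $H_k$ be the $K$-algebra generated by the coefficients of monic polynomials $f_k,f_k'$ of degrees $k,s-k$, subject to $f_kf'_k=t^s$. This is the cohomology ring of a Grassmannian. It is graded, with top degree $k(s-k)$.

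The \emph{determinantal invariants} are the coordinates of the $u(I;f_k)$ and $\xi(J;f_k)$ with respect to a basis of $H_k$. They are $G$-invariant: an element $g\in G$ acts on $(H_k[t]/(f_k))^n$ with $H_k$-determinant equal to the norm of $\det g=1$. For $k=1$ we get the coefficients of the $n$-minors of $u$ and $\xi$. For $k=s$ we get determinants of $N$ elements of $W$ or $W^*$, such as the example of \cite{LSS}.

\subsection{Weights and symmetric polynomials}\label{sym}
A weight $\la\in\ZZ^s$ is \emph{dominant} if $\la_1\ge\dots\ge\la_s$. The letter $\la$ will always denote a dominant weight. Put $D(\la)=\{k<s:\la_k>\la_{k+1}\}$.

Let $\omega_k=(1^k,0^{s-k})$ and $\omega_k'=\omega_{s-k}-\omega_s$. Separating the positive and negative entries of $\la$ gives a unique expression
\begin{equation}\label{dec}
\la=\sum_i\omega_{k_i}+\sum_j\omega'_{l_j},\qquad 1\le k_i,l_j\le s,\quad k_i+l_j\le s .
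\end{equation}
The set $D(\la)$ consists of the numbers $k_i$ and $s-l_j$ other than $0$ and $s$.

Let the symmetric group $\Sigma$ act on $K[a]=K[a_1,\dots,a_s]$, and let $\Sigma_\la$ be the stabilizer of $\la$. Put $\Lambda=K[a]^\Sigma$ and $\Lambda_k=K[a]^{\Sigma_{\omega_k}}$, and let $\Lambda_+$ be the homogeneous maximal ideal of $\Lambda$. Put
\[
P_k=\prod_{i\le k}(t-a_i),\quad P'_k=\prod_{i>s-k}(t-a_i),\quad P=P_s,\quad
\gamma_\la=\prod_{i<j}(a_i-a_j)^{\la_i-\la_j}.
\]
Both $\Lambda_k/\Lambda_+\Lambda_k$ and $\Lambda_{s-k}/\Lambda_+\Lambda_{s-k}$ are isomorphic to $H_k$, with $P_k$, respectively $P_k'$, corresponding to $f_k$. We use three standard facts, all valid over $\ZZ$ (cf.\ \cite{Ma}).
\begin{enumerate}
\item[(a)] $K[a]^{\Sigma_\la}$ is generated as a $\Lambda$-algebra by the $\Lambda_k$ with $k\in D(\la)$.
\item[(b)] The Schubert polynomial $\mathfrak S_w$, $w\in\Sigma$, is homogeneous of degree $l(w)$. Those whose descent set $D(w)$ lies in $D(\la)$ form a $\Lambda$-basis of $K[a]^{\Sigma_\la}$.
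\item[(c)] The formula $\partial_k(\beta)=\sum_{w\in\Sigma/\Sigma_{\omega_k}}w(\beta/\gamma_{\omega_k})$ defines a $\Lambda$-linear map $\Lambda_k\to\Lambda$.
\end{enumerate}

\subsection{Frobenius splitting}\label{frob}
Suppose that $K$ has characteristic $p>0$. The Cartier operator $\kappa$ on top forms of a smooth variety is additive and satisfies $\kappa(f^p\eta)=f\kappa(\eta)$. In birational coordinates $z_i$, with $d\log z=\bigwedge dz_i/z_i$, it sends $z^\alpha d\log z$ to $z^{\alpha/p}d\log z$ if $p$ divides $\alpha$, and to $0$ otherwise.

If $\Omega$ is a nowhere vanishing top form, put $T(f)=\kappa(f\Omega)/\Omega$. Every $p^{-1}$-linear endomorphism of the structure sheaf is then $T(f\,\cdot\,)$ for a regular function $f$; see \cite[\S1.3]{BK}.

We also use \cite[Theorems 3.1 and 3.3]{HH}. Let $B$ be an affine domain over $K$, and let $\sigma\in B$ be such that $B_\sigma$ is regular. If some $p^{-1}$-linear map $B\to B$ sends $\sigma$ to $1$, then $B$ is strongly $F$-regular. A subring which is a direct summand of a strongly $F$-regular ring is strongly $F$-regular, and hence Cohen-Macaulay.

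\section{The $K$-algebra $\Gamma$}\label{gamma}

Let $Q\subset GL(W)$ be the stabilizer of the flag $(t^kW)_k$, and let
\[
\n=\{x\in\End_K(W): x(t^kW)\subset t^{k+1}W\text{ for all }k\}.
\]
Let $\chi_\la(g)=\prod_k\det(g\,|\,t^{k-1}W/t^kW)^{\la_k}$. Let $\Gamma_\la$ be the space of $F\in K[\n\times X]$ such that $F(gz)=\chi_\la(g)F(z)$ for all $g\in Q$, and put
\[
\Gamma=\bigoplus_{\la\text{ dominant}}\Gamma_\la .
\]

For $k<s$, let $\varepsilon_k(x)$ be the determinant of the map $t^{k-1}W/t^kW\to t^kW/t^{k+1}W$ induced by $x$. If no $\varepsilon_k(x)$ vanishes, the vectors $x^e\be_i$, $e<s$, form a basis adapted to the flag, so $x$ is $Q$-conjugate to $t$. Hence setting $x=t$ embeds each $\Gamma_\la$ in $R$.

The functions
\[
\xi_j(x^eu_i),\qquad \det\big(x^{e_\nu}u_{i_\nu}\bmod t^kW\big),\qquad \det\big(\xi_{j_\nu}\circ x^{e_\nu}|_{t^{s-l}W}\big)
\]
lie in $\Gamma_0$, $\Gamma_{\omega_k}$ and $\Gamma_{\omega'_l}$ respectively. At $x=t$ they become, up to sign, the contractions, the $u(I;t^k)$ and the $\xi(J;t^l)$, and we give them the same names. With $\la$ as in \eqref{dec}, a \emph{$\la$-monomial} is a product of $\prod_iu(I_i;t^{k_i})\prod_j\xi(J_j;t^{l_j})$ with any number of contractions.

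\begin{prop}\label{span}
\begin{enumerate}
\item $\Gamma_\la$ and $M_\la$ have the same Hilbert function.
\item The $\la$-monomials span $\Gamma_\la$.
\end{enumerate}
In particular $\Gamma$ is finitely generated.
\end{prop}

The proof takes the rest of this section.

\subsection{The Kraft-Procesi variety}
Put $A_k=K[t]/(t^k)$ and $W_k=W/t^kW$. Let $\mathrm{Rep}$ be the space of tuples of $K$-linear maps $\pi_k:W_{k+1}\to W_k$ and $\tau_k:W_k\to W_{k+1}$, for $1\le k<s$. Let $Z\subset\mathrm{Rep}$ be the subscheme defined by
\begin{equation}\label{kp}
\pi_k\tau_k-\tau_{k-1}\pi_{k-1}=0\qquad(1\le k<s),
\end{equation}
where $\tau_0\pi_0=0$. The entries of these equations form a regular sequence, and $Z$ is an irreducible normal variety. This is \cite[Theorem 3.3]{KP} for the Jordan type of $t$, and it holds in every characteristic (see \cite{Do}).

The group $\bG=\prod_{k=1}^sGL(W_k)$ acts on $\mathrm{Rep}\times X$ and contains $Q$. Put $\theta_k=\la_k-\la_{k+1}$ for $k<s$, and $\theta_s=\la_s$. Then $\chi_\la$ extends to the character $\prod_k(\det g_k)^{\theta_k}$ of $\bG$. A subscript $\la$ will indicate $\bG$-semi-invariants of this weight.

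\begin{lem}\label{ident}
$K[Z\times X]_\la=\Gamma_\la$.
\end{lem}

\begin{proof}
Let $Z'\subset Z$ be the open set where all $\pi_k$ are surjective. The surjective tuples $(\pi_k)$ form the homogeneous space $\bG/Q$, with the natural projections as base point. By \eqref{kp}, the maps $\pi_k$ intertwine the endomorphisms $x_k=\tau_{k-1}\pi_{k-1}$. Hence $x=x_s$ identifies the fiber of $Z'$ over the base point with $\n$, the map $\tau_k$ being induced by $x$. So $Z'=\bG\times^Q\n$, and $K[Z'\times X]_\la=\Gamma_\la$.

By normality, it remains to show that $F\in K[Z'\times X]_\la$ lies in the local ring $O$ of each prime divisor of $Z\times X$. Let $z$ be the canonical $O$-point, and let $W_k'\subset O\otimes W_k$ be the image of $\pi_k\cdots\pi_{s-1}$, with $W'_s=O\otimes W$. These lattices have full rank, and they are respected by the maps $\pi_k$ and $\tau_k$.

Choose matrices $g_k$ over $O$ with image $W'_k$, with $g_s=1$. Then $g^{-1}z$ is an $O$-point of $Z'\times X$. As $\theta_k\ge0$ for $k<s$, we get $F(z)=\chi_\la(g)F(g^{-1}z)\in O$.
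\end{proof}

The next argument is Donkin's \cite{Do}.

\begin{lem}\label{good}
The restriction $K[\mathrm{Rep}\times X]_\la\to K[Z\times X]_\la$ is surjective. Moreover $H^1(\bG,K[Z\times X]\otimes\chi)=0$ for every character $\chi$.
\end{lem}

\begin{proof}
Modules with a good filtration have no higher cohomology and are closed under tensor products \cite[II.4]{Ja}. Characters, $K[\mathrm{Rep}\times X]$ and $\Sym\mathfrak h$, where $\mathfrak h=\bigoplus_{k<s}\End(W_k)^*$, all have good filtrations \cite{Do}. Consider the exact sequence
\[
0\to\textstyle\bigwedge^j\mathfrak h\to\bigwedge^{j-1}\mathfrak h\otimes\Sym^1\mathfrak h\to\dots\to\Sym^j\mathfrak h\to0 .
\]
By induction on $j$ it gives $H^i(\bG,\bigwedge^j\mathfrak h\otimes V)=0$ for $i\ge j\ge1$, whenever $V$ has a good filtration.

The ideal $\mathcal I$ of $Z\times X$ has a Koszul resolution with terms $\bigwedge^j\mathfrak h\otimes K[\mathrm{Rep}\times X]$, $j\ge1$. Hence $H^i(\bG,\mathcal I\otimes\chi)=0$ for $i\ge1$, and both assertions follow.
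\end{proof}

\subsection{Proof of Proposition \ref{span}(1)}
Choose distinct $c_1,\dots,c_s\in K$. Define $Z_c$ by replacing the right side of \eqref{kp} with $c_k-c_{k+1}$. The left sides form a homogeneous regular sequence, so the degree filtration of $K[Z_c]$ has associated graded ring $K[Z]$. By Lemmas \ref{ident} and \ref{good}, $K[Z_c\times X]_\la$ has the Hilbert function of $\Gamma_\la$.

On $Z_c$ put $x_k=\tau_{k-1}\pi_{k-1}+c_k$, so that $\pi_k\tau_k=x_k-c_{k+1}$. We claim that $x_k$ is diagonalizable with eigenvalues $c_1,\dots,c_k$, each of multiplicity $n$. This is clear for $k=1$. If it holds for $k$, then $\pi_k\tau_k$ is invertible, so $W_{k+1}=\tau_kW_k\oplus\ker\pi_k$. The map $x_{k+1}$ acts on the two summands as $x_k$ and $c_{k+1}$, which proves the claim.

This argument works over any local $K$-algebra. It shows that $Z_c\cong\bG/GL_n^s$, where $GL_n^s$ acts on the eigenspaces of $x_s$. Hence $K[Z_c\times X]_\la\cong M_\la$. \qed

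\subsection{Proof of Proposition \ref{span}(2)}
The space $\mathrm{Rep}\times X$ is a space of quiver representations, with an extra vertex of dimension one joined to $W_s$ by the arrows $u_i$ and $\xi_j$. We use the theorem of Domokos and Zubkov \cite[Theorem 4.1]{DZ}, valid for all quivers and all characteristics. It says that the semi-invariants are spanned by determinants of square block matrices between direct sums of the vertex spaces, in which each block is a linear combination of arrows and identity maps.

By Lemmas \ref{ident} and \ref{good}, it suffices to evaluate such a determinant, of weight $\la$, at the point where each $\pi_k$ is the projection and each $\tau_k$ is multiplication by $t$. The matrix then has the form
\[
\Phi=\begin{pmatrix}\phi\otimes1&U\\ \Xi&C\end{pmatrix}:(E\otimes_AW)\oplus K^\alpha\longrightarrow (E'\otimes_AW)\oplus K^\beta,
\]
with the following properties.
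\begin{itemize}
\item $E=\bigoplus A_k^{\alpha_k}$ and $E'=\bigoplus A_k^{\beta_k}$ with $\beta_k-\alpha_k=\theta_k$, and $\phi\in\Hom_A(E,E')$.
\item Each column of $U$ is $\sum_ie'_i\otimes u_i$ with $e'_i\in E'$.
\item Each row of $\Xi$ is $\sum_j\xi_j\circ(\eta_j\otimes1)$ with $\eta_j\in\Hom_A(E,A)$.
\item $C$ is constant.
\end{itemize}
We show that the determinant of every matrix of this form is a combination of $\la$-monomials. The form is preserved by automorphisms of $E$ and $E'$. Since $\det\Phi$ is polynomial in $\phi$, we may take $\phi$ general.

As $\theta_k\ge0$ for $k<s$, we can write $E=E_0\oplus A^d$ and $E'=E_0\oplus A_{r_1}\oplus\dots\oplus A_{r_b}$ with $r_1\ge\dots\ge r_b$. The component $E_0\to E_0$ of $\phi$ is invertible, so $\phi$ is equivalent to $1_{E_0}\oplus\phi'$ with $\phi'$ general.

Represent $\phi'$ by a $b\times d$ matrix over $A$. Its leading square submatrix of size $\min(b,d)$ is invertible. Column operations make this submatrix the identity and clear any further columns. Any further rows can then be cleared by row operations, because $r_1\ge\dots\ge r_b$. We may therefore assume that
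\[
E'=\phi(E)\oplus\bigoplus_iA_{k_i},\qquad \ker\phi=\bigoplus_jt^{s-l_j}A,\qquad k_i+l_j\le s .
\]
A summand $A\to A_{s-l}$ of $\phi$ contributes $\omega'_l$ to the weight, and a summand $0\to A_k$ contributes $\omega_k$. So the $k_i,l_j$ are those of \eqref{dec}.

For a column $\sum e'_i\otimes u_i$ of $U$, choose $e_i\in E$ mapping to the $\phi(E)$-component of $e_i'$. Subtract $\Phi(\sum e_i\otimes u_i,0)$ from the corresponding column of $\Phi$. These column operations remove the $\phi(E)$-components of $U$, and add linear combinations of contractions to the entries of $C$. Hence $\det\Phi$ is a constant multiple of the determinant of
\[
\begin{pmatrix}0&U'\\ \Xi'&C'\end{pmatrix}:\bigoplus_jt^{s-l_j}W\oplus K^\alpha\longrightarrow\bigoplus_iW_{k_i}\oplus K^\beta .
\]
Laplace expansion along the rows of each $W_{k_i}$ and the columns of each $t^{s-l_j}W$ writes this as a combination of $\la$-monomials. \qed

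\section{Cohen-Macaulayness of the $K$-algebra $\Gamma$}\label{gammacm}

In \S\ref{s1} and \S\ref{s2}, $K$ has characteristic $p>0$. We put $r=N-n$.

\subsection{A splitting of the cotangent bundle}\label{s1}
Let $Y=GL(W)\times^Q\n$. This is the cotangent bundle of $GL(W)/Q$, and its points are pairs consisting of a flag and an endomorphism $x$. It has a nowhere vanishing invariant top form, unique up to a scalar. Let $T_Y$ be the corresponding map of \S\ref{frob}.

Fix a basis of $W$, and write $x_{[i,j]}$ for the principal submatrix of $x$ on the indices $i,\dots,j$. Put
\[
\psi_k=\det x_{[1,k]}\quad(0\le k\le r),\qquad \psi_k=\det (x^{s-1})_{[k+1,N]}\quad(r<k<N),
\]
and $\psi=\prod_k\psi_k$. Here $\psi_0=1$.

\begin{lem}\label{psi}
$T_Y(\psi^{p-1})$ is a nonzero constant.
\end{lem}

\begin{proof}
The open orbit $GL(W)/GL_n(A)$ of $Y$ is the variety of $K$-bases $u_1,\dots,u_N$ of $A^n$ modulo $GL_n(A)$, with $x$ the matrix of $t$ in the basis. Take the chart where $u_{r+k}=\be_k$ for $k\le n$. Its coordinates are the coefficients $y_{ij}$ ($i\le r$, $j\le N$) of $u_i$ in the basis $t^e\be_k$, numbered by $j=en+k$.

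Let $\delta=\det(u_1,\dots,u_N)$ on the chart. Write a general basis as $ug$, with $u$ in the chart and $g\in GL_n(A)$, and let $\nu$ be the determinant of $g$ over $K$. The invariant form of $GL(W)$ becomes
\[
\nu^r\,dy\,dg/(\delta\nu)^N=(dy/\delta^N)(dg/\nu^n).
\]
The last factor is the bi-invariant form of $GL_n(A)$. So the form on $Y$ is $dy/\delta^N$, up to a scalar.

Extend the array by $y_{i+r,j+n}=y_{ij}$, so that row $i+r$ records $tu_i$. Up to sign, $\delta\psi_k$ is the determinant obtained by applying $t$ to $u_1,\dots,u_k$ if $k\le r$, and $t^{s-1}$ to $u_{k+1},\dots,u_N$ if $k>r$. Expanding along the last $n$ vectors, we get the $r$-minor of $(y_{ij})$ with
\begin{itemize}
\item rows $[k+1,k+r]$ and columns $[n+1,N]$, if $k\le r$;
\item rows $[1,r]$ and columns $[k-r+1,k]$, if $k>r$.
\end{itemize}

Give $y_{ij}$ the weight $(rj-ni)^2$, which respects the periodicity, and refine this to a monomial order. By the rearrangement inequality, the leading term of each minor is its antidiagonal. The values of $i+j$ on these $N$ antidiagonals are $r+2,\dots,r+N+1$. A variable $y_{ij}$ with $i\le r$ occurs on the antidiagonal $i+j$ if $i+j\ge r+2$. Otherwise it occurs, as $y_{i+r,j+n}$, on the antidiagonal $i+j+N$.

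Counting degrees, we see that the leading monomial of $\delta^N\psi$ is the product of all $rN$ variables. So the only monomial of $(\delta^N\psi)^{p-1}$ divisible by $\prod y_{ij}^{p-1}$ is the leading one. Thus
\[
\kappa(\psi^{p-1}dy/\delta^N)=\delta^{-N}\kappa\big((\delta^N\psi)^{p-1}dy\big)=dy/\delta^N .\qedhere
\]
\end{proof}

\subsection{A splitting of $\Gamma$}\label{s2}

\begin{prop}\label{freg}
$\Gamma$ is strongly $F$-regular.
\end{prop}

\begin{proof}
Decreasing $m$ or $q$ replaces $\Gamma$ by a direct summand, so we may assume $m=q\ge2N$. Let $X^\circ\subset X$ be the set where the $u_i$ span $W$ over $K$. Its complement has codimension at least two.

The quotient $\cV=(Y\times X^\circ)/GL(W)$ is a bundle with fiber $Y\times(W^*)^m$ over the Grassmannian of $N$-dimensional quotients $\mathcal W$ of $K^m$. The characters $\chi_\la$ define line bundles $\mathcal L_\la$ on $\cV$ with $H^0(\cV,\mathcal L_\la)=\Gamma_\la$. The canonical bundle of $\cV$ is trivial, since the base contributes $(\det\mathcal W)^{-m}$ and the fiber contributes $(\det\mathcal W)^{m}$. The resulting map $T$ induces a $p^{-1}$-linear map $\Gamma\to\Gamma$, which sends $\Gamma_{p\la}$ to $\Gamma_\la$ and the other components to zero.

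For $1\le k<N$ put $\alpha_k=\det(\xi_j(u_i))_{m-k<i,j\le m}$, and
\[
\beta_k=\det(\xi_j(xu_i))_{i,j\le k}\quad(k\le r),\qquad
\beta_k=\det\begin{pmatrix}x^{s-1}&(u_i)_{i\le k}\\(\xi_j)_{j\le k}&0\end{pmatrix}\quad(k>r).
\]
In the bordered matrix the $u_i$ are written as columns and the $\xi_j$ as rows. Let
\[
\sigma=\prod_{k=0}^{m-N}\det(u_{k+1},\dots,u_{k+N})\det(\xi_{k+1},\dots,\xi_{k+N})\prod_{k=1}^{N-1}\alpha_k\beta_k\ \in\Gamma_0 .
\]

\textbf{Claim 1:} $T(\sigma^{p-1})$ is a nonzero constant.

Work on the chart of $\cV$ where $u_1,\dots,u_N$ is the fixed basis. It is the product of $Y$ and an affine space. The coordinates of the latter are the coordinates $u_{ij}$ of the $u_i$ for $i>N$, and $\xi_{ij}=\xi_i(u_j)$ for $j\le N$. Give $u_{ij}$ the weight $(3m-i)j$ and $\xi_{ij}$ the weight $i(N-j)$, and take leading terms with coefficients in $K[Y]$.

Minors of $(u_{ij})$ and of $(\xi_{ij})$ have antidiagonal leading terms. In the Cauchy-Binet expansion of $\alpha_k$, the last $k$ columns give the largest weight, since $3m-2i>0$. The function $\beta_k$ is a $K[Y]$-combination of the minors of $(\xi_{ij})$ on the first $k$ rows. Here the first $k$ columns give the largest weight, and their coefficient is $\pm\psi_k$.

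Thus the $\beta_k$ supply the antidiagonals $i+j\le N$ of $(\xi_{ij})$. The $\alpha_k$ supply the antidiagonals $i+j\ge m+2$ of both matrices. The determinants of consecutive vectors and covectors supply all the others. So the leading term of $\sigma$ is $\pm\psi$ times the product of all the variables. As before, only the leading term of $\sigma^{p-1}$ contributes to $T(\sigma^{p-1})$, and Lemma \ref{psi} proves the claim.

\textbf{Claim 2:} $\Gamma_\sigma$ is regular.

The open set $\cV_\sigma$ lies in the same chart. On it $x$ has rank at least $r$, because $\beta_r\ne0$ when $r>0$. As $x^s=0$, all Jordan blocks of $x$ have size $s$, and the flag is $(x^kW)$. The proper map forgetting the flag therefore makes $\cV_\sigma$ finite over a principal open subset of an affine space. So $\cV_\sigma$ is smooth and affine.

Locally over $\cV_\sigma$, the ring $\Gamma_\sigma=\bigoplus H^0(\cV_\sigma,\mathcal L_\la)$ is obtained by adjoining $s$ variables and inverting one of them. This proves the claim.

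A scalar multiple of $T(\sigma^{p-2}\,\cdot\,)$ sends $\sigma$ to $1$, so \S\ref{frob} applies.
\end{proof}

\subsection{The modules $\Gamma(D)$}
Let $K$ again have any characteristic. For $D\subset\{1,\dots,s-1\}$, define the ideal $\Gamma(D)=\bigoplus_{D\subset D(\la)}\Gamma_\la$.

\begin{prop}\label{mcm}
Each $\Gamma(D)$ is zero or a maximal Cohen-Macaulay $\Gamma$-module.
\end{prop}

\begin{proof}
For $D'$ disjoint from $D$, let $\Gamma(D,D')$ be the sum of the $\Gamma_\la$ with $D\subset D(\la)$ and $D'\cap D(\la)=\emptyset$. We regard it as a quotient module of $\Gamma(D)$. The ring $\Gamma(\emptyset,D')$ is a retract of $\Gamma$, so it is Cohen-Macaulay in positive characteristic.

By Proposition \ref{span}, this ring is generated by a fixed finite set of polynomials with integer coefficients, and its Hilbert function is independent of $K$. Hence the subring of $\ZZ[\n\times X]$ generated by these polynomials gives $\Gamma(\emptyset,D')$ on tensoring with any $K$. This subring is flat over $\ZZ$ with Cohen-Macaulay closed fibers. So $\Gamma(\emptyset,D')$ is also Cohen-Macaulay in characteristic zero.

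If $m,q<n$, then $M=M_0$ and $\Gamma=\Gamma_0$, and we are done. Otherwise $M_j\neq0$ for all $j\ge0$ or for all $j\le0$. The ring $\Gamma(\emptyset,D')$ has the Hilbert function of the finitely generated subalgebra $\bigoplus M_\la$ of $M^{\otimes s}$, summed over the same weights. The weights occurring there span a lattice of rank $s-|D'|$.

The fraction field of this subalgebra contains every ratio $f/g$ with $f,g\in M_j$ in a single tensor factor, as one sees by multiplying $f$ and $g$ by $g$ in all the other factors. So its weight zero part has transcendence degree $s(\dim M-1)$. It follows that
\[
\dim\Gamma(\emptyset,D')=s\dim M-|D'|=\dim\Gamma-|D'| .
\]
For $k\notin D\cup D'$ we have an exact sequence
\[
0\to\Gamma(D\cup\{k\},D')\to\Gamma(D,D')\to\Gamma(D,D'\cup\{k\})\to0 .
\]
Induction on $|D|$ gives $\operatorname{depth}\Gamma(D,D')\ge\dim\Gamma-|D'|$. Now take $D'=\emptyset$.
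\end{proof}

\section{The $K$-algebra $S$}\label{algS}

Let $L=K(a_1,\dots,a_s)$. By interpolation, $L\otimes R$ is the polynomial ring over $L$ in the entries of $u(a_i),\xi(a_i)$, $1\le i\le s$. It therefore contains $L\otimes M^{\otimes s}=\bigoplus_\mu L\otimes M_\mu$. Define
\[
\cS=(\Lambda\otimes R)\cap(L\otimes M^{\otimes s}),\qquad S=\cS/\Lambda_+\cS .
\]
Setting $a=0$ gives a homomorphism $S\to R$, not yet known to be injective. By interpolation again, $\cS$ contains the coefficients of the remainders modulo $P$ of the entries of $u\xi$, and of the $n$-minors of $u$ and $\xi$.

Let $\Sigma$ act on $L\otimes R$ through $L$. Write $f\in\cS$ as $\sum f_\mu$ with $f_\mu\in L\otimes M_\mu$. Then $f_{w\mu}=w(f_\mu)$ for $w\in\Sigma$.

\subsection{The algebra $\cD$}
Put
\[
\cD_\la=\big((K[a]\otimes R)\cap(L\otimes M_\la)\big)^{\Sigma_\la},\qquad \cD=\bigoplus_\la\cD_\la .
\]
The Chinese remainder theorem and Laplace expansion give $u(I;P_k)\in\cD_{\omega_k}$ and $\xi(J;P'_l)\in\cD_{\omega'_l}$. The coefficients of the entries of $u\xi\bmod P$ lie in $\cD_0$. Replacing the factors of a $\la$-monomial by these elements lifts it to $\cD_\la$. Choose $\la$-monomials forming a basis of $\Gamma_\la$, and let $\mathcal B_\la$ be the set of their lifts.

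\begin{lem}\label{basis}
$\mathcal B_\la$ is part of a $K[a]$-basis of $K[a]\otimes R$, and is a basis of $\cD_\la$ over $K[a]^{\Sigma_\la}$. Thus $\cD$ has the $\Lambda$-basis
\[
\{\mathfrak S_wb: b\in\mathcal B_\la,\ D(w)\subset D(\la)\}.
\]
\end{lem}

\begin{proof}
Fix a degree $d$. Give each $a_i$ weight $1$, and the coefficients of $t^e$ in $u,\xi$ weight $-e$. The elements of $\mathcal B_\la$ of degree $d$ are homogeneous for this weight and are linearly independent at $a=0$. By the graded Nakayama lemma they extend to a basis of $K[a]\otimes R_d$.

By Proposition \ref{span}(1), they span the degree $d$ part of $L\otimes M_\la$. So they form a basis of its intersection with $K[a]\otimes R_d$. They are fixed by $\Sigma_\la$, which gives the second assertion. The last follows from \S\ref{sym}(b).
\end{proof}

\subsection{A filtration of $\cS$}
Put $h(\mu)=\sum_{i<j}|\mu_i-\mu_j|$. Let $F_d\cS$ be the set of $f\in\cS$ with $f_\mu=0$ whenever $h(\mu)>d$. As $h$ is subadditive, this is an algebra filtration.

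\begin{lem}\label{poles}
If $f\in F_{h(\la)}\cS$, then $\gamma_\la f_\la\in\cD_\la$.
\end{lem}

\begin{proof}
Both factors are fixed by $\Sigma_\la$, and $f_\la$ can have poles only along the hyperplanes $a_i=a_j$. Fix $i<j$, put $\epsilon=a_i-a_j$ and $e=\la_i-\la_j$, and let $O=K[a]_{(\epsilon)}$. We must show that $\epsilon^ef_\la\in O\otimes R$.

The ring $O\otimes R$ is the polynomial ring over $O$ in the entries of
\[
u(a_l),\ \xi(a_l)\quad(l\ne i),\qquad (u(a_i)-u(a_j))/\epsilon,\qquad(\xi(a_i)-\xi(a_j))/\epsilon .
\]
These variables are homogeneous for the coarser grading which records only $\mu_i+\mu_j$ and the $\mu_l$ with $l\ne i,j$. Let $\la(k)$ be obtained from $\la$ by subtracting $k$ from $\la_i$ and adding $k$ to $\la_j$. It follows that $g=\sum_kf_{\la(k)}$ lies in $O\otimes R$.

The function $k\mapsto h(\la(k))$ is the sum of $|e-2k|$ and a convex function symmetric about $e/2$. So it exceeds $h(\la)$ outside $[0,e]$, and only the terms $0\le k\le e$ occur in $g$.

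Let $z$ be a variable. Multiply the first column of $u(a_i)$ by $1+z\epsilon$ and the first row of $\xi(a_i)$ by $(1+z\epsilon)^{-1}$, and fix the values at the other roots. This substitution preserves $O[[z]]\otimes R$, as the variables above show. It multiplies $f_\mu$ by $(1+z\epsilon)^{\mu_i}$. Applying it to $g$ and dividing by $(1+z\epsilon)^{\la_j}$, we get
\[
\sum_{k=0}^e(1+z\epsilon)^{e-k}f_{\la(k)}\in O[[z]]\otimes R .
\]
The coefficient of $z^e$ is $\epsilon^ef_\la$.
\end{proof}

\begin{thm}\label{grS}
The maps $F_d\cS\to\cD$, $f\mapsto\sum_{h(\la)=d}\gamma_\la f_\la$, induce an isomorphism of $\Lambda$-algebras $\gr\cS\cong\cD$. The $\Lambda$-algebra $\cS$ is generated by the coefficients of the entries of $u\xi\bmod P$, together with
\begin{equation}\label{gens}
\partial_k\big(\beta\,u(I;P_k)\big)\quad(\beta\in\Lambda_k),\qquad
\partial_{s-k}\big(\beta\,\xi(J;P'_k)\big)\quad(\beta\in\Lambda_{s-k}).
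\end{equation}
\end{thm}

\begin{proof}
The map $\gr\cS\to\cD$ is defined by Lemma \ref{poles}. It is injective because $f_{w\la}=w(f_\la)$. If $\mu+\mu'$ is dominant and $h(\mu+\mu')=h(\mu)+h(\mu')$, then $\mu$ and $\mu'$ are both dominant. Since $\gamma_{\la+\la'}=\gamma_\la\gamma_{\la'}$, the map is multiplicative.

The first element in \eqref{gens} lies in $\Lambda\otimes R$ by \S\ref{sym}(c). Its components have the weights $w\omega_k$, and the dominant one is $\beta u(I;P_k)/\gamma_{\omega_k}$. So it lies in $F_{h(\omega_k)}\cS$ and maps to $\beta u(I;P_k)$. Since $\gamma_{\omega'_k}=\gamma_{\omega_{s-k}}$, the second element likewise maps to $\beta\xi(J;P'_k)$.

For each $k\in D(\la)$, every element of $\mathcal B_\la$ has a factor $u(I;P_k)$ or $\xi(J;P'_{s-k})$. By Lemma \ref{basis} and \S\ref{sym}(a), the images of the listed elements therefore generate $\cD$. Both assertions follow.
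\end{proof}

\begin{cor}\label{flat}
$\cS$ is finitely generated as a $\Lambda$-algebra and free as a $\Lambda$-module. The algebra $S$ has the Hilbert function of $M^{\otimes s}$, and $\gr S=\cD/\Lambda_+\cD$. The image of $S$ in $R$ lies in the algebra generated by the contractions and the determinantal invariants.
\end{cor}

\begin{proof}
In \eqref{gens} it is enough to let $\beta$ run through a $\Lambda$-basis. The quotients $F_d\cS/F_{d-1}\cS$ are free, so $\cS$ is free and $\gr$ commutes with reduction modulo $\Lambda_+$. By Lemma \ref{basis}, the rank of $\cS$ in degree $d$ is
\[
\sum_\la[\Sigma:\Sigma_\la]\dim(M_\la)_d=\dim(M^{\otimes s})_d .
\]
Finally, modulo $\Lambda_+$ the maps $\partial_k(\beta\,\cdot\,)$ and $\partial_{s-k}(\beta\,\cdot\,)$ become linear forms on $H_k$.
\end{proof}

\section{Cohen-Macaulayness of the $K$-algebra $S$}\label{Scm}

\begin{lem}\label{layers}
$\gr S$ has a finite chain of ideals $\gr S=J_0\supset J_1\supset\dots\supset0$ such that $J_0/J_1=\Gamma$, $J_1J_j\subset J_{j+1}$, and
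\[
J_j/J_{j+1}\cong\bigoplus_{l(w)=j}\Gamma(D(w))
\]
as $\Gamma$-modules.
\end{lem}

\begin{proof}
Let $J_j$ be the image in $\gr S$ of the ideal
\[
\bigoplus_\la\big(\cD_\la\cap(a_1,\dots,a_s)^j(K[a]\otimes R)\big)\subset\cD .
\]
By Lemma \ref{basis}, $J_j$ has as a basis those $\mathfrak S_wb$ with $l(w)\ge j$.

Let $b\in\mathcal B_\la$ and $b'\in\mathcal B_{\la'}$. Then $bb'=\sum c_{b''}b''$, with $b''\in\mathcal B_{\la+\la'}$ and $c_{b''}\in K[a]^{\Sigma_{\la+\la'}}$. The constant terms $c_{b''}(0)$ are the structure constants of $\Gamma$. If $D(w)\subset D(\la)$, then
\[
(\mathfrak S_wb)b'\equiv\sum c_{b''}(0)\,\mathfrak S_wb''\pmod{J_{l(w)+1}},
\]
which gives the stated isomorphisms.
\end{proof}

\begin{thm}\label{cm}
$S$ is Cohen-Macaulay.
\end{thm}

\begin{proof}
The ideal $J_1$ is nilpotent, so $\dim\gr S=\dim\Gamma$. By Lemma \ref{layers} and Proposition \ref{mcm}, $\gr S$ is Cohen-Macaulay.

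The Rees algebra $\bigoplus_d(F_dS)z^d$ is finitely generated and positively graded. The element $z$ is a nonzerodivisor on it, with quotient $\gr S$. So the Rees algebra is Cohen-Macaulay, and so are its localization $S[z^{\pm1}]$ and $S$.
\end{proof}

To identify $S$ we need an explicit regular sequence. Suppose that $m\ge2n+s-1$. Let $\delta_1,\delta_2\in F_0\cS$ be the determinants $u(I;P)$ of the following lists of $N$ vectors:
\begin{itemize}
\item for $\delta_1$, the $t^eu_i$ with $i\le n$ and $e<s$;
\item for $\delta_2$, the $t^eu_i$ with $n<i<2n$ and $e<s$, followed by $u_{2n},\dots,u_{2n+s-1}$.
\end{itemize}

\begin{lem}\label{reg}
$\delta_1,\delta_2$ is a regular sequence on $S$.
\end{lem}

\begin{proof}
We first show that their images in $\Gamma_{\omega_s}$ are coprime in $K[\n\times X]$. They involve disjoint sets of vectors, so a common irreducible factor lies in $K[\n]$. At $u_i=\be_i$ we have $\delta_1=\pm\prod_k\varepsilon_k^{s-k}$, so that factor is some $\varepsilon_k$.

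Let $x$ act as $t$ on $A\be_1,\dots,A\be_{n-1}$ and as zero on $A\be_n$. Then every $\varepsilon_k(x)$ vanishes. But $\delta_2=\pm1$ at this $x$ if $u_{n+i}=\be_i$ for $i<n$ and $u_{2n+e}=t^e\be_n$. So there is no common factor.

Consequently, if $g\in\Gamma_\la$ and $\delta_1$ divides $\delta_2g$, then $g/\delta_1\in\Gamma_{\la-\omega_s}$. As $D(\la-\omega_s)=D(\la)$, the sequence is regular on every nonzero $\Gamma(D)$. Injectivity of $\delta_1$, together with injectivity of $\delta_2$ modulo $\delta_1$, is preserved by extensions and increasing unions. By Lemma \ref{layers} the sequence is regular on $\gr S$, and hence on $S$.
\end{proof}

\section{The ring of invariants $K[X]^{SL_n(A)}$}\label{inv}

\begin{prop}\label{equal}
The map $S\to R$ is an isomorphism onto $R^G$.
\end{prop}

\begin{proof}
The image lies in $R^G$ by Corollary \ref{flat}. The map for a given $m$ is the part of degree zero in $u_{m+1}$ of the map for $m+1$. So we may assume $m\ge2n+s-1$.

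\textbf{Injectivity.} Let $U$ consist of the first $n$ rows of $u$, and let $\Delta=\det U$. Up to sign, $\delta_1$ is the norm of $\Delta\bmod P$. So $\Delta$ is invertible in $\cS[\delta_1^{-1}][t]/(P)$. Put $g=\diag(\Delta^{-1},1,\dots,1)U$, a matrix of determinant one.

By Cramer's rule, each entry of $ug^{-1}$ or $g\xi$ is zero or, up to sign and a possible factor $\Delta^{-1}$, an $n$-minor of $u$ or an entry of $u\xi$. Substituting $(ug^{-1},g\xi)\bmod P$ for $(u,\xi)$ therefore defines a $\Lambda$-algebra homomorphism
\[
\rho:\Lambda\otimes R\to\cS[\delta_1^{-1}].
\]
It fixes $\cS$, because $\det g(a_i)=1$ for each $i$.

If $f\in\cS$ vanishes at $a=0$, then $f\in\Lambda_+\otimes R$, and so $f=\rho(f)\in\Lambda_+\cS[\delta_1^{-1}]$. A power of $\delta_1$ then kills the class of $f$ in $S$. By Lemma \ref{reg} this class is zero.

\textbf{Surjectivity.} We now regard $S$ as a subring of $R^G$. For $f\in R^G$, the same substitution at $a=0$ shows that $f\in S[\Delta(0)^{-1}]$. This works with any $n$ rows of $u$. Hence $\mathfrak a^kf\subset S$ for some $k$, where $\mathfrak a\subset S$ is the ideal generated by the constant terms of the $n$-minors of $u$.

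We have $\delta_1=\pm\Delta(0)^s\in\mathfrak a$. Also, $\delta_2$ is up to sign the determinant of the $s\times s$ matrix of coefficients of the minors
\[
\det\nolimits_A(u_{n+1},\dots,u_{2n-1},u_j),\qquad 2n\le j<2n+s .
\]
Indeed, both are $G$-invariant, they agree when $u_{n+i}=\be_i$ for $i<n$, and the $G$-translates of such points are dense. Expanding along the constant terms gives $\delta_2\in\mathfrak a$.

Thus $\delta_1^kf$ and $\delta_2^kf$ lie in $S$, and $\delta_2^k(\delta_1^kf)=\delta_1^k(\delta_2^kf)$. As $\delta_1^k,\delta_2^k$ is a regular sequence, $\delta_1^kf\in\delta_1^kS$. So $f\in S$.
\end{proof}

\begin{thm}\label{main}
Let $K$ be an algebraically closed field, $n,s\ge1$ and $m,q\ge0$. Let $A=K[t]/(t^s)$, $G=SL_n(A)$ and $X=M_{m,n}(A)\times M_{n,q}(A)$. Let $M$ be the ring of invariants for $s=1$.
\begin{enumerate}
\item \textbf{Cohen-Macaulayness:} $K[X]^G$ is a finitely generated Cohen-Macaulay unique factorization domain, and is Gorenstein.
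\item \textbf{Flat degeneration:} $K[X]^G$ is the fiber at $P=t^s$ of a flat family over the space of monic polynomials $P$ of degree $s$. The fiber at every $P$ with distinct roots is $M^{\otimes s}$. The Hilbert series of $K[X]^G$ is the $s$-th power of that of $M$.
\item \textbf{Generators:} $K[X]^G$ is generated by the contractions and the determinantal invariants.
\end{enumerate}
\end{thm}

\begin{proof}
By Proposition \ref{equal}, $K[X]^G=S$. Corollary \ref{flat} gives (3), the flat family $\cS$ and the Hilbert series. The fiber of $\cS$ at a polynomial with distinct roots maps to $M^{\otimes s}$. The image contains the classical generators of each tensor factor, so the map is onto. It is an isomorphism since the Hilbert functions agree.

The ring is Cohen-Macaulay by Theorem \ref{cm}. The group $G$ is connected and has no nontrivial character, so the irreducible factors of an invariant are invariant. Hence $K[X]^G$ has unique factorization. By Murthy's theorem \cite[Corollary 3.3.19]{BH}, a Cohen-Macaulay affine domain with unique factorization is Gorenstein.
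\end{proof}

\section{Failure of Frobenius splitting and of straightening laws}\label{fail}

\subsection{A valuation}\label{val}
In this subsection $n=3$, $m=N=3s$, $q=0$ and $s\ge3$. We view $u$ as an $N\times N$ matrix over $K$, divided into $3\times3$ blocks indexed by $0,\dots,s-1$. Multiplication by $t$ on row vectors has identity blocks in the positions $(e,e+1)$. Let
\[
B=K[X]^G[(\det u)^{-1}]=K[GL_N/G].
\]
Since $G$ has no nontrivial character, $GL_N/G$ is quasi-affine and has an invariant top form $\Omega\neq0$. Since $B$ is finitely generated and normal, $GL_N/G$ is open in $\Spec B$ with complement of codimension at least two (cf.\ \cite{Gr}).

\medskip\noindent\textbf{Coordinates.} The map $u\mapsto x=utu^{-1}$ makes $GL_N/G$ a principal $A^\times$-bundle over the conjugacy class of $t$. A general $x$ in this class is uniquely $\ell y\ell^{-1}$, with $\ell$ block lower unitriangular and $y$ strictly block upper triangular. The entries of $\ell$ and $y$ are coordinates on an open affine space in $Y$, where the invariant form is therefore $d\ell\,dy$.

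Define $b$ by requiring that block row $e$ of $b^{-1}$ be block row $0$ of $y^e$. Then $y=btb^{-1}$. So a general point of $GL_N/G$ is uniquely represented by
\[
u=\ell\,b\,\diag(w,1,1),\qquad w=w_0(1+w_1t+\dots+w_{s-1}t^{s-1})\in A^\times .
\]
Up to a scalar, $\Omega$ is the product of the invariant forms of the base and the fiber:
\[
\Omega=d\ell\,dy\,\frac{dw_0}{w_0}\,dw_1\cdots dw_{s-1}=\zeta\,d\log z .
\]
Here $z$ stands for all the coordinates, and $\zeta$ is the product of those other than $w_0$.

\medskip\noindent\textbf{The valuation $v$.} Give weight $2$ to the entries of the blocks $y_{e,e+1}$, weight $1$ to those of $y_{e,e+2}$, and weight $0$ to the other coordinates of $y$ and $\ell$. Give $w_0$ weight $3(s-1)$, and $w_j$ weight $-3j$ for $j\ge1$. Let $v$ be the valuation which assigns to a polynomial the least weight of its monomials. Then
\begin{equation}\label{disc}
v(\zeta)=9\big(2(s-1)+(s-2)\big)-3\binom s2=-\frac32(s^2-19s+24),
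\end{equation}
which is negative for $s\ge18$.

\begin{lem}\label{center}
$v\ge0$ on $B$.
\end{lem}

\begin{proof}
We have $t^eu_i=\sum_j(x^e)_{ij}u_j$. By Theorem \ref{main}(3), $B$ is therefore generated by the entries of $x$, by $(\det u)^{\pm1}$, and by the coordinates of those $u(I;f_k)$ in which all exponents $e_\nu$ are zero. The entries of $x=\ell y\ell^{-1}$ clearly have $v\ge0$.

The entries of $y_{e,e'}$ have $v\ge3-(e'-e)$. So those of $(b^{-1})_{e,e'}$ have $v\ge3e-e'$. The matrix $b^{-1}$ is block triangular, and the determinant of its diagonal block $y_{0,1}\cdots y_{e-1,e}$ has value exactly $6e$. This has two consequences. First,
\[
v(\det u)=-6\binom s2+s\,v(w_0)=0 .
\]
Second, by Cramer's rule, the entries of $b_{e,e'}$ have $v\ge e-3e'$. The same bound then holds for the blocks of $u'=b\diag(w/w_0,1,1)$.

By the Cauchy-Binet formula, $u'(I;f_k)$ is a sum of $3k$-minors of $u'$ with coefficients in $H_k$. Let the rows of such a minor lie in the blocks $e_1,\dots,e_{3k}$, and its columns in the blocks $e'_1,\dots,e'_{3k}$. The rows are distinct, so $\sum e_\nu\ge3\binom k2$. The coefficient is homogeneous of degree $\sum e'_\nu-3\binom k2$, so it vanishes unless $\sum e'_\nu\le3\binom k2+k(s-k)$. Hence the coordinates of $u'(I;f_k)$ have
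\[
v\ge3\binom k2-3\Big(3\binom k2+k(s-k)\Big)=-3k(s-1).
\]
Passing from $u'$ to $u$ multiplies them by $w_0^k$, which has value $3k(s-1)$, and takes combinations whose coefficients are minors of $\ell$. This proves the lemma.
\end{proof}

\subsection{Consequences}

\begin{thm}\label{neg}
Let $n\ge3$, $s\ge18$, $m\ge3s+n-3$ and $q\ge0$.
\begin{enumerate}
\item In positive characteristic, $K[X]^G$ is not Frobenius split.
\item In characteristic zero, $K[X]^G$ does not have rational singularities.
\item In any characteristic, the ideal of relations among any finite set of homogeneous generators of $K[X]^G$ has no squarefree initial ideal. In particular, $K[X]^G$ is not a graded algebra with straightening law on any finite poset.
\end{enumerate}
\end{thm}

\begin{proof}
We first reduce (1) and (2) to the ring $B$ of \S\ref{val}. Let $\delta$ be the determinant over $K$ of $u_1,\dots,u_{3s}$ and the $t^eu_{3s+i}$, for $1\le i\le n-3$ and $e<s$. Where $\delta\neq0$, the $u_{3s+i}$ form a basis of a free direct summand of $A^n$. The quotient is a free module of rank $3$ with an induced $A$-linear volume form, and $u_1,\dots,u_{3s}$ give a $K$-basis of it.

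This defines a homomorphism $B\to K[X]^G[\delta^{-1}]$. Restriction to the points with $u_{3s+i}=\be_{3+i}$, with $u_1,\dots,u_{3s}\in A^3$, and with all other vectors and covectors zero, is a left inverse. Frobenius splitting passes to localizations and retracts. So do rational singularities, by Boutot's theorem on direct summands \cite{Bo}. It is thus enough to treat $B$.

(1) A splitting of $B$ would give $f\in B$ with $\kappa(f\Omega)=\Omega$, by \S\ref{frob}. The formula for $\kappa$ shows that
\[
v\big(\kappa(g\,d\log z)/d\log z\big)\ge v(g)/p
\]
for polynomials $g$. It holds for rational functions too, since their denominators may be taken to be $p$-th powers. Taking $g=f\zeta$ and using Lemma \ref{center}, we get $v(\zeta)\ge v(\zeta)/p$. This contradicts \eqref{disc}.

(2) The valuation $v$ is the order of vanishing along a toric divisor, on which $d\log z$ has a simple pole. By Lemma \ref{center}, this divisor appears on a resolution of $\Spec B$. The form $\Omega$ is regular on the smooth locus of $\Spec B$, but has order $v(\zeta)-1<0$ along the divisor. This is impossible if the singularities are rational.

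(3) Suppose that there is a squarefree initial ideal, and that $K$ has positive characteristic. The quotient by this monomial ideal is Frobenius split. It is also Cohen-Macaulay, because a squarefree degeneration preserves depth \cite{CV}. The property of being Cohen-Macaulay and $F$-injective lifts from the initial ideal \cite{CH}, and a Gorenstein $F$-injective ring is Frobenius split \cite{Fe}. This contradicts (1).

Now let $K$ have characteristic zero. The generators in Theorem \ref{main} can be chosen over $\ZZ$, and the Hilbert function is independent of the field. So the ring they generate over $\ZZ$ gives the ring of invariants after base change to any algebraically closed field. A presentation and its Gr\"obner basis are defined over a finitely generated subring of $K$. They specialize to positive characteristic with the same initial ideal, which we have just excluded.

Finally, the relations of a graded algebra with straightening law have a squarefree initial ideal, generated by the products of incomparable elements (cf.\ \cite{CV}).
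\end{proof}

\end{document}
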